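\documentclass[11pt, leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}

\title[Monge-Amp\`ere eigenfunctions on manifolds]{Boundary regularity of Monge-Amp\`ere eigenfunctions on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the eigenfunctions of the Monge-Amp\`ere operator $(\det\nabla^2u)^{1/n}$ on a strictly convex Riemannian manifold are $C^\infty$ up to the boundary when $n=2$, and that they need not be $C^2$ up to the boundary when $n\ge 3$. The examples are domains with analytic boundary in a small, compactly supported perturbation of the round hemisphere.
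\end{abstract}
\maketitle

\section{Introduction}

In this paper we determine the optimal global regularity for the eigenvalue problem
\begin{equation}\label{EP}
(\det\nabla^2u)^{1/n}=\lambda\, h\,|u|\quad\text{in } M,\qquad u=0\quad\text{on }\p M,
\end{equation}
on a Riemannian manifold. Here $(\ov M,g)$ is smooth, compact and connected, with interior $M$ and dimension $n\ge2$. The Hessian and its determinant are taken with respect to $g$, and $h\in C^\infty(\ov M)$ is a positive weight. The main case is $h=1$.

We assume that $M$ is {\it strictly convex}, in the sense that some $\varrho\in C^\infty(\ov M)$ satisfies
\[
\nabla^2\varrho>0\quad\text{in }\ov M,\qquad \varrho=0\quad\text{on }\p M.
\]
Then $\p M$ has positive second fundamental form. For a domain in $\R^n$ the condition is equivalent to uniform convexity. An {\it eigenfunction} is a solution $u\in C^2(M)\cap C(\ov M)$ of \eqref{EP} with $u<0$ and $\nabla^2u>0$ in $M$.

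In $\R^n$ the problem was introduced by Lions \cite{L}, who found an eigenfunction in $C^{1,1}(\ov M)\cap C^\infty(M)$ and proved its uniqueness. Further regularity is delicate because the right hand side vanishes on $\p M$. Smoothness up to the boundary was proved in the plane by Hong-Huang-Wang \cite{HHW}. In higher dimensions Savin \cite{S2} obtained $u\in C^2(\ov M)$, and Le-Savin \cite{LS} obtained $u\in C^\infty(\ov M)$. The existence theory was extended to the $k$-Hessian operators by Wang \cite{W} and to other Hessian operators by Zhang \cite{Z}. Recently Qiu-Yan \cite{QY} proved that the $k$-Hessian eigenfunctions of uniformly convex domains in $\R^n$ are smooth up to the boundary as well.

For a positive right hand side the metric does not affect regularity: the theorem of Caffarelli-Nirenberg-Spruck \cite{CNS} was extended to Riemannian metrics by Atallah-Zuily \cite{AZ} and Guan \cite{G1,G2}. Standard arguments also extend the theorem of Lions.

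\begin{proposition}\label{P0}
There is exactly one $\lambda>0$ for which \eqref{EP} has an eigenfunction. The eigenfunction is unique up to a positive factor, and it belongs to $C^{1,1}(\ov M)\cap C^\infty(M)$.
\end{proposition}

The proofs in \cite{S2,LS} use the affine invariance of the Euclidean equation. To our knowledge it has not been known whether their conclusions hold on manifolds. The answer turns out to depend on the dimension. Our first result says that they hold on every surface.

\begin{theorem}\label{T1}
If $n=2$, then the eigenfunctions of \eqref{EP} belong to $C^\infty(\ov M)$.
\end{theorem}

Our second and main result is that they fail in all higher dimensions. Let $g_0$ be the round metric of $S^n\subset\R^{n+1}$, and write points as $X=(X_1,X'',z)$ with $X''=(X_2,\dots,X_n)$. For $0<\eps\le\delta^2$ let
\begin{equation}\label{Om}
\Om_{\delta,\eps}=\left\{X\in S^n:\ z>\big(\eps^2X_1^2+\delta^4|X''|^2\big)^{1/2}\right\}.
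\end{equation}

\begin{theorem}\label{T2}
Let $n\ge3$. In each of the two cases
\[
\text{\rm(a)}\quad g=e^{2\delta\chi}g_0,\quad h=1,\qquad\qquad\text{\rm(b)}\quad g=g_0,\quad h=e^{\delta\chi},
\]
there is a function $\chi\in C_c^\infty(\{z>1/2\})$ with the following property. If $\delta>0$ is small and $0<\eps\le\eps_0(\delta)$, then $\Om=\Om_{\delta,\eps}$ is strictly convex and its eigenfunction $u$ is not in $C^2(\ov\Om)$. In fact $\nabla^2u$ has no limit at any point of the $(n-2)$-sphere $\p\Om\cap\{X_1=0\}$.
\end{theorem}

Thus the $C^{1,1}$ regularity in Proposition \ref{P0} cannot be improved to $C^2$ when $n\ge3$. In both cases the metric is round and $h=1$ near $\p\Om$. We do not decide whether there are examples with $g=g_0$ and $h=1$ everywhere.

Taking products gives examples for the $k$-Hessian operator $\sigma_k(\nabla^2u)^{1/k}$.

\begin{corollary}\label{C1}
For $3\le k\le n$ there is a compact $n$-manifold with nonnegative sectional curvature and strictly $(k-1)$-convex boundary whose admissible $k$-Hessian eigenfunction is $C^{1,1}$, but not $C^2$, up to the boundary.
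\end{corollary}

The corresponding question for strictly $(k-1)$-convex domains in $\R^n$ is not addressed here.

The plan of the paper is the following. In Section \ref{s2} we construct the examples and reduce Theorem \ref{T2} to Propositions \ref{P1} and \ref{P2}. These are proved in Sections \ref{s3} and \ref{s4}. Section \ref{s5} is devoted to Theorem \ref{T1}. Section \ref{s6} contains the proofs of Proposition \ref{P0}, Corollary \ref{C1} and three auxiliary lemmas.

\section{Construction of the examples}\label{s2}

In Sections \ref{s2}--\ref{s4} we fix $n\ge3$. Constants depending only on $n$ and on the function $\chi$ chosen below are called {\it universal}. The letters $c$, $C$ and the symbol $O(\cdot)$ refer to such constants, which in particular do not depend on $\delta$ or $\eps$. We always assume that $\delta$ is small and $0<\eps\le\delta^2$, and we write
\[
\Om=\Om_{\delta,\eps},\qquad H=\{z>0\},\qquad v=-u.
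\]
Note that $\{z>\delta^2\}\subset\Om$ and $\ov\Om\subset H$.

First we check that $\Om$ is strictly convex. Let $q$ be the square root in \eqref{Om}. It is convex and homogeneous of degree one in $\R^{n+1}$, so on the round sphere $\nabla^2q+qg_0=D^2q\ge0$. Let $\zeta(z)\ge 0$ be a cutoff equal to $1$ for $z\le1/4$ and to $0$ for $z\ge1/2$, and set $l=z-\zeta q$. Then $-\nabla^2l=lg_0+D^2q$ for $z\le 1/4$, and $-\nabla^2l\ge(z-C\delta)g$ for $z\ge1/4$. On $\p\Om$ the kernel of $D^2q$ in $TS^n$ is spanned by $\nabla z$, and $dl(\nabla z)=1$. Hence we may take $\varrho=e^{-l}-1$.

On the round hemisphere $\nabla^2z=-zg_0$, so $-z$ solves \eqref{EP} with $\lambda=1$, and the linearized operator is a multiple of $\Delta+n$. We choose $\chi$ so that the solution of the linearized problem has nonconstant slope along $\p H$. Let
\[
Y(\theta)=n\theta_1^2-1,\qquad \theta=\frac{(X_1,X'')}{\sqrt{1-z^2}}\in S^{n-1}.
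\]

\begin{lemma}\label{Lchi}
In each of the cases {\rm(a)}, {\rm(b)} there are functions $\chi=\chi_0(z)Y(\theta)$ and $w=W(z)Y(\theta)$, with $\chi_0\in C_c^\infty(1/2,1)$, $w\in C^\infty(\ov H)$, $W(0)=0$ and $W'(0)=1$, such that $\ph:=z+\delta w$ satisfies
\[
\Delta_g\ph+nh\ph=O(\delta^2)\quad\text{in }H,\qquad \Delta_g\ph+nh\ph=0\quad\text{in }H\cap\{z\le1/2\}.
\]
\end{lemma}

The proof is given in Section \ref{s6}. By uniqueness, $u$ is even in $X_1$ and invariant under the action of $O(n-1)$ on $X''$. It is therefore enough to study $u$ near one point of $\p\Om\cap\{X_1=0\}$.

Let $\beta=\arctan\delta^2$, and let $\mathcal R$ be the rotation which replaces $(X_2,z)$ by
\[
\tilde X_2=X_2\cos\beta+z\sin\beta,\qquad \tilde z=z\cos\beta-X_2\sin\beta.
\]
Then $\Om\subset\tilde H:=\{\tilde z>0\}$. We set $\tilde\ph=\ph\circ\mathcal R$ in $\tilde H$. On the totally geodesic $2$-sphere $\Sigma=\{X_3=\dots=X_n=0\}$ we use the coordinates
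\[
(X_1,\tilde X_2,\tilde z)=(\cos t\sin x,\ \cos t\cos x,\ \sin t).
\]
The point $o$ given by $x=t=0$ lies on $\p\Om$, and \eqref{Om} shows that
\begin{equation}\label{incl}
\{|x|\le1,\ \ 2\eps x^2<t\le1/4\}\subset\Om.
\end{equation}
In this region of $\Sigma$ we have
\begin{equation}\label{Chr}
g=dt^2+\cos^2t\,dx^2,\qquad \nabla^2t=-\sin t\cos t\,dx^2,\qquad\nabla^2x=2\tan t\,dx\,dt,
\end{equation}
\begin{equation}\label{phi}
\tilde\ph=t\left(1+\delta(n\sin^2x-1)+O(t^2+\delta t)\right).
\end{equation}

The first proposition compares $v$ with $\tilde\ph$, uniformly in $\eps$.

\begin{proposition}[Height estimates]\label{P1}
We have $|\lambda-1|\le C\delta^2$. There is a small universal $z_0>0$ such that, after multiplying $u$ by a positive constant,
\begin{align*}
v&\ge\tilde\ph-C\delta^2&&\text{in }\Om,\\
v&\le\min\left\{C\tilde z,\ (1+C\delta^2)\,\tilde\ph^{\,1-C\delta^2}\right\}&&\text{in }\Om\cap\{\tilde z\le z_0\}.
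\end{align*}
\end{proposition}

We keep this normalization from now on. Consider the cusp
\[
\mathcal C=\{|x|<t^{5/4},\ 0<t\le T\}\subset\Sigma,\qquad T=\delta^6.
\]
As $\eps\to0$ the curve $\p\Om\cap\Sigma$ approaches a geodesic near $o$, and convexity forces the slope of $u$ to become constant along it. At height $T$, on the other hand, the slope is still given by \eqref{phi}. This produces a gap between the two ends of the cusp.

\begin{lemma}\label{Lgap}
In $\mathcal C$ we have
\begin{equation}\label{grad}
ct\le v\le Ct,\qquad \tfrac12\le v_t\le C,\qquad |v_x|\le Ct^{1/2}.
\end{equation}
If $\eps\le\eps_0(\delta)$, then
\begin{equation}\label{gap}
|\nabla u|^2\le1-\delta\quad\text{on }\mathcal C\cap\{t=T\},\qquad |\nabla u(o)|\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Let $0<t\le T$ and $|x|\le t^{1/2}/2$. By \eqref{incl}, $v(x,\cdot)$ is positive and concave on $(x^2,z_0]$. Proposition \ref{P1} then gives
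\[
\frac12\le\frac{v(x,z_0)-v(x,t)}{z_0-t}\le v_t(x,t)\le\frac{v(x,t)}{t-x^2}\le C.
\]
This proves the first two claims in \eqref{grad}. By concavity and \eqref{Chr}, $v_{xx}\le v_t\sin t\cos t\le Ct$. Since $0\le v\le Ct$, we get $|v_x|\le Ct^{1/2}$ for $|x|\le t^{1/2}/4$.

On $\mathcal C\cap\{t=T\}$, Proposition \ref{P1} and \eqref{phi} give $v\le T(1-\delta+C\delta^2|\log\delta|)$. Together with the bounds on $v_t$ and $v_x$ above, this gives the first inequality in \eqref{gap}.

Suppose that the second inequality fails for a fixed $\delta$ and a sequence $\eps_j\to0$. A subsequence of the corresponding functions $v_j$ converges locally uniformly in $\{|x|<1,\ 0<t<z_0\}$. The limit $v_*$ is concave along geodesics and $0\le v_*\le Ct$. Let
\[
\psi(x)=\lim_{t\to0}\frac{v_*(x,t)}t=\sup_t\frac{v_*(x,t)}t.
\]
As $t\to0$, the geodesic from $(x-2\alpha,0)$ to $(x,t)$ crosses the meridian $x-\alpha$ at height $t/(2\cos\alpha)+o(t)$, after a fraction $\frac12+o(1)$ of its length. Hence $\psi(x-\alpha)\ge\psi(x)\cos\alpha$. We apply this $m$ times with $\alpha=\pi/(4m)$ and let $m\to\infty$, to find $\psi(0)\ge\psi(\pi/4)$. Taking $t=\delta^{2/3}$ in Proposition \ref{P1} and \eqref{phi}, we obtain
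\[
\psi(0)\ge\psi(\pi/4)\ge1+\left(\frac n2-1\right)\delta-C\delta^{4/3}>1.
\]
Since $|\nabla v_j(o)|\ge v_j(0,t)/t$ for all $t\in(0,z_0)$, this is a contradiction.
\end{proof}

The second proposition says that the gap leaves a trace at all smaller scales.

\begin{proposition}[Gradient drop]\label{P2}
If \eqref{gap} holds, then
\[
|\nabla u(0,t)|^2\le|\nabla u(o)|^2-c\,t^{5/2}\qquad\text{for }0<t\le T.
\]
Moreover, the Hessian $A$ of $u|_\Sigma$ satisfies $\det A\le C\delta^{-2}t^3$ in $\mathcal C$.
\end{proposition}

The proof is a maximum principle for $|\nabla u|^2$ in $\mathcal C$. Positive curvature contributes a good term to the equation for $|\nabla u|^2$, and this term pays for the localization to the cusp provided that $\det A\ll t^{5/2}$. This is where we need $n\ge3$.

\begin{proof}[Proof of Theorem \ref{T2}]
On $\{x=0\}$ we have $u_x=0$, and $A$ is diagonal. Proposition \ref{P2} and \eqref{grad} give $v_t(0,t)\le v_t(0,0)-ct^{5/2}$. By the mean value theorem there are $t_j\to0$ with $u_{tt}(0,t_j)\ge ct_j^{3/2}$. At these points
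\[
\nabla^2u(\p_x,\p_x)\le\frac{\det A}{u_{tt}}\le C\delta^{-2}t_j^{3/2}\to0.
\]
If $\nabla^2u$ had a limit $A_0$ at $o$, then $A_0(\p_x,\p_x)=0$, and $u$ would have a second order Taylor expansion at $o$ with Hessian $A_0$. Since $u=0$ on $\p\Om$, the restriction of $A_0$ to $T_o\p\Om$ would equal $|\nabla u(o)|$ times the second fundamental form, which is positive definite. As $\p_x\in T_o\p\Om$, this is impossible.
\end{proof}

\section{Proof of Proposition \ref{P1}}\label{s3}

We use the following observation. If $\bar v$ is positive and strictly concave, then at an interior local maximum of $v/\bar v$ we have $-\nabla^2v/v\ge-\nabla^2\bar v/\bar v$, and hence
\begin{equation}\label{touch}
\det(-\nabla^2\bar v)\le(\lambda h\bar v)^n.
\end{equation}
The constant $z_0<1/20$ is subject to finitely many smallness conditions, which depend only on $n$.

\medskip
{\it Step 1: upper barriers.} Let $\phi$ be either $\ph$ on $H$ or $\tilde\ph$ on $\tilde H$, and write
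\[
-\nabla^2\phi=\phi\,(g+N),\qquad \omega=|\nabla\phi|/\phi.
\]
Since $\tilde\ph-\ph=O(\delta^2)$ in $C^2(\{z\ge1/8\})$, Lemma \ref{Lchi} gives $\tr N=n(h-1)+O(\delta^2)$ in both cases. We claim that, in an orthonormal frame with $\nabla\phi=|\nabla\phi|e_n$,
\begin{equation}\label{N}
N_{ij}=O(\delta),\qquad N_{nn}=O(\delta),\qquad |N_{in}|\le C\delta(1+\omega)\qquad(i,j<n).
\end{equation}
This is clear where $\phi\ge1/4$. Elsewhere the metric is round, and we may assume that $\phi=\ph$. Then $\phi N=-\delta(\nabla^2w+wg_0)$. The tensor $\nabla^2w+wg_0$ is smooth and trace free. Its tangential block vanishes on $\p H$, because $w=0$ there and $\p H$ is totally geodesic. Hence its $(n,n)$ entry also vanishes on $\p H$, and \eqref{N} follows.

Let $\bar v=\phi^{1-\tau}$ with $\tau=K\delta^2$. Then
\[
-\nabla^2\bar v=(1-\tau)\,\bar v\,\left(g+N+\tau\omega^2e_n\otimes e_n\right).
\]
In the last matrix, the block $i,j<n$ has determinant $1+\sum_{i<n}N_{ii}+O(\delta^2)$. Its Schur complement is at least $1+N_{nn}+\tau\omega^2-C\delta^2(1+\omega^2)$. Thus, for $K$ large, $\bar v$ is strictly concave and
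\begin{equation}\label{super}
\det(-\nabla^2\bar v)\ge(h\bar v)^n(1-\tau)^n\left(1-C\delta^2+\tfrac18\tau\omega^2\right),
\end{equation}
with $C$ independent of $K$. Take $\phi=\ph$, which is positive on $\ov\Om$. At the maximum of $v/\bar v$, \eqref{touch} and \eqref{super} give $\lambda\ge1-C\delta^2$.

\medskip
{\it Step 2: the lower bound.} Let $\mathcal L=\Delta_g+n\lambda h$. The arithmetic-geometric mean inequality gives $\mathcal Lv\le0$. Set
\[
\underline v=\ph-K_1\delta^2(1-nz^2),
\]
with $K_1$ large and universal. Then $\underline v<0$ on $\p\Om$. At points where $z\le2z_0$ and $\underline v>0$ we have
\[
\mathcal L\underline v=K_1\delta^2\left(n-n(n+2)z^2\right)+n(\lambda-1)\underline v>0.
\]
Normalize $v$ so that $\max_\Om\underline v/v=1$. Then $d:=v-\underline v\ge0$, which is the lower bound in the proposition, and $d$ vanishes at some $X_0\in\Om$. At $X_0$ we have $\mathcal L\underline v\le\mathcal Lv\le0$, so $z(X_0)>2z_0$. Since $\Delta_g\underline v+nh\underline v=O(\delta^2)$, the same inequality gives $\lambda\le1+C\delta^2$.

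Consequently $\Delta_gd\le\mathcal Ld\le C\delta^2$. The weak Harnack inequality \cite[Theorem 8.18]{GT} yields
\begin{equation}\label{L1}
\int_{\{z>z_0/8\}}d\le C\delta^2.
\end{equation}

\medskip
{\it Step 3: we show that}
\begin{equation}\label{Linf}
d\le C\delta^2\qquad\text{in }\{z_0/2\le z\le2z_0\}.
\end{equation}
Nonnegative concave functions which are bounded in $L^1$ are locally uniformly Lipschitz. So \eqref{L1} implies that $v\to z$ uniformly in $\{z_0/4\le z\le4z_0\}$ as $\delta\to0$, uniformly in $\eps$. In this region $g=g_0$ and $h=1$. For functions of $z$ alone the equation is a regular ODE, which for $\lambda=1$ is solved by $z$. Hence it has a solution $v_\lambda(z)$ which converges smoothly to $z$ as $\lambda\to1$.

We now use Savin's small perturbation theorem \cite{S1}, with an exact comparison solution as in \cite{QY}. The theorem concerns a degenerate elliptic equation $\mathcal F(D^2f,Df,f,x)=0$ in $B_1$ with $\mathcal F(0,0,0,x)=0$, where $\mathcal F$ is $C^2$ and uniformly elliptic for $|D^2f|,|Df|,|f|\le\kappa$. It states that a viscosity solution with sufficiently small $L^\infty$ norm satisfies $\|f\|_{C^2(B_{1/2})}\le\kappa$. The required smallness depends only on $n$, $\kappa$ and the bounds on $\mathcal F$. We apply it to $f=v_\lambda-v$, extending $\det^{1/n}$ by zero outside the positive cone. It follows that $v\to z$ in $C^2(\{z_0/3\le z\le3z_0\})$.

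In this last region $N=O(\delta)$ and $\tr N=0$, so $\det(-\nabla^2\underline v)^{1/n}=\underline v+O(\delta^2)$. Subtracting this from the equation for $v$ we find
\[
a^{ij}\nabla_{ij}d+\lambda d=O(\delta^2),
\]
with $a^{ij}$ uniformly elliptic. Now \eqref{Linf} follows from \eqref{L1} and the local maximum principle \cite[Theorem 9.20]{GT}.

\medskip
{\it Step 4: the upper bounds.} Let $\Om'=\Om\cap\{\tilde z<z_0\}$ and $\bar v=\tilde\ph^{1-\tau}$. In $\Om'$ we have $\omega\ge1/(2z_0)$, and so $\omega^2\ge32n$. If $K$ is large, \eqref{super} and $\lambda\le1+C\delta^2$ show that \eqref{touch} fails everywhere in $\Om'$. Since $v$ is Lipschitz and $\Om\subset\tilde H$, the ratio $v/\bar v$ tends to $0$ at $\p\Om$. Its maximum is therefore attained on $\{\tilde z=z_0\}$, where it is at most $1+C\delta^2$ by \eqref{Linf}.

Finally, $b=\tilde z-\tilde z^2$ satisfies $-\nabla^2b=(1-2\tilde z)\tilde z g_0+2\,d\tilde z^2$. Hence $\det(-\nabla^2b)\ge3b^n$ in $\Om'$. For small $s>0$ we can repeat the last argument with $\bar v=b^{1-s}$. Letting $s\to0$ we obtain $v\le C\tilde z$ in $\Om'$. \qed

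\section{Proof of Proposition \ref{P2}}\label{s4}

We localize with the function
\[
\Theta(x,t)=-t^{5/2}\left(1+\log\Big(1-\frac{x^2}{t^{5/2}}\Big)\right).
\]
It satisfies $\Theta\ge-t^{5/2}$, with equality on $\{x=0\}$, and it tends to $+\infty$ at the lateral boundary of $\mathcal C$ away from $o$. The following inequality is checked in Section \ref{s6}.

\begin{lemma}\label{LTheta}
In $\mathcal C$ we have, as quadratic forms on $T\Sigma$,
\[
\nabla^2\Theta\le-t^{1/2}dt^2+C\left(dx^2+t^{-5/2}d\Theta^2\right).
\]
\end{lemma}

{\it Step 1: reduction to $\Sigma$.} If $f$ is $O(n-1)$-invariant, then at points of $\mathcal C$ its Hessian is the direct sum of the Hessian of $f|_\Sigma$ and of $\mu[f]\,I_{n-2}$, where
\[
\mu[f]=\frac{\langle\nabla f,\nabla X_2\rangle}{X_2},\qquad X_2=\cos\beta\cos t\cos x-\sin\beta\sin t.
\]
We have $\p_tX_2\le-c\delta^2$ and $|\p_xX_2|\le|x|$. By \eqref{grad}, $\mu[u]\ge c\delta^2-Ct^{7/4}\ge c\delta^2$. Since $n\ge3$ and $t\le\delta^6$,
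\begin{equation}\label{D}
D:=\det A=\frac{\lambda^nv^n}{\mu[u]^{n-2}}\le Ct^2\Big(\frac t{\delta^2}\Big)^{n-2}\le C\delta^{-2}t^3\le C\delta\,t^{5/2}.
\end{equation}
This contains the second assertion of the proposition.

\medskip
{\it Step 2: the equation for $P=\frac12|\nabla u|^2$.} Let $(u^{ij})$ and $(A^{ij})$ be the inverses of $\nabla^2u$ and $A$. For a $1$-form $\alpha$ on $\Sigma$ write $|\alpha|_A^2=A^{ij}\alpha_i\alpha_j$. With $*$ the Hodge star of $\Sigma$, set
\[
\mathcal K=|*du|_A^2,\qquad E=|dx|_A^2+t^{1/2}|dt|_A^2.
\]
We differentiate $\log\det\nabla^2u=n\log(\lambda|u|)$ and commute derivatives on the unit sphere. Using \eqref{grad} we obtain
\begin{equation}\label{Boch}
u^{ij}\nabla_{ij}P=\Delta u+\frac{2nP}u+u^{ij}\left(|\nabla u|^2g_{ij}-u_iu_j\right)\ge\mathcal K-\frac Ct.
\end{equation}

We need three relations between these quantities. Since $\Sigma$ is two-dimensional, $D\mathcal K=A(\nabla u,\nabla u)=|dP|_A^2$. By \eqref{D},
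\begin{equation}\label{r1}
t^{-5/2}|dP|_A^2\le C\delta\,\mathcal K.
\end{equation}
Next, $\pm*du=u_t\cos t\,dx-(u_x/\cos t)\,dt$, so \eqref{grad} gives
\begin{equation}\label{r2}
|dx|_A^2\le C\mathcal K+Ct\,|dt|_A^2\le C\mathcal K+C\delta^3E.
\end{equation}
Finally $|dx|_A^2|dt|_A^2\ge1/D$, and therefore
\begin{equation}\label{r3}
E\ge2t^{1/4}D^{-1/2}\ge c\,\delta^{-1/2}\,t^{-1}.
\end{equation}

\medskip
{\it Step 3: the maximum principle.} Let $\Phi=P-\eta\Theta$, with $\eta\in(0,1)$ a small universal constant. We claim that $\Phi\le P(o)$ in $\mathcal C$. On $\{x=0\}$ this is the first assertion of the proposition.

Since $u\in C^1(\ov\Om)$, we have $\limsup\Phi\le P(o)$ as $t\to0$. By \eqref{gap}, $\Phi<P(o)$ on $\{t=T\}$, and $\Phi\to-\infty$ at the rest of the boundary. If the claim fails, then $\Phi$ has an interior maximum in $\mathcal C$. After extending $\Theta$ by $O(n-1)$-invariance, this is a local maximum of $\Phi$ in $\Om$. There
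\[
dP=\eta\,d\Theta,\qquad u^{ij}\nabla_{ij}\Phi\le0.
\]
By Lemma \ref{LTheta}, \eqref{r1} and \eqref{r2},
\begin{align*}
\eta A^{ij}\nabla_{ij}\Theta&\le-\eta E+C\eta|dx|_A^2+C\eta^{-1}t^{-5/2}|dP|_A^2\\
&\le-\eta(1-C\delta^3)E+C(\eta+\eta^{-1}\delta)\,\mathcal K\ \le\ -\frac\eta2E+\mathcal K,
\end{align*}
if we first fix $\eta$ small and then take $\delta$ small. The directions normal to $\Sigma$ contribute
\[
(n-2)\frac{\eta\,\mu[\Theta]}{\mu[u]}\le C\delta^{-2}|\nabla P|\le C\delta^{-2}\tr A=C\delta^{-2}D\tr A^{-1}\le C\delta^{-1}t^2E\le C\delta E.
\]
Combining these with \eqref{Boch} and \eqref{r3}, we find
\[
0\ge u^{ij}\nabla_{ij}\Phi\ge\left(\frac\eta2-C\delta^{1/2}\right)E>0,
\]
a contradiction. \qed

\section{Global $C^\infty$ regularity on surfaces}\label{s5}

Here we prove Theorem \ref{T1}. Apart from $v=-u$, the notation of Sections \ref{s2}--\ref{s4} is no longer in force, and constants may depend on $M$, $g$, $h$ and $u$.

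In $\R^n$, Le-Savin \cite{LS} flatten the boundary by a hodograph transform, take a partial Legendre transform, and then estimate tangential derivatives before normal ones. We use the same order of steps, with geodesics in place of supporting lines. The curvature produces extra terms which have the same scaling as the principal part of the equation, and we start from $C^{1,1}$ regularity only.

\subsection{A geodesic Legendre transform}
Extend $g$ beyond $\p M$. Near a boundary point take Fermi coordinates $(p,s)$, with $g=ds^2+G(p,s)^2dp^2$ and $M=\{s>0\}$. By strict convexity, $\kappa:=-G_s>0$.

Let $r\mapsto\Gamma(p,s,r)$ be the unit speed geodesic leaving the point $(p,s)$ in the direction $\p_p$. Let $e=\p_r\Gamma$, and let $\nu$ be the unit normal along the geodesic which equals $\p_s$ at $r=0$. Then
\[
\eta_1:=\langle d\Gamma,e\rangle=dr+G\,dp,\qquad \eta_2:=\langle d\Gamma,\nu\rangle=I\,dp+J\,ds,\qquad \omega:=\langle \nabla e,\nu\rangle=I_r\,dp+J_r\,ds.
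\]
Here $I$ and $J$ solve the Jacobi equation in $r$, with $(I,I_r)=(0,\kappa)$ and $(J,J_r)=(1,0)$ at $r=0$. Their Wronskian is $I_rJ-IJ_r=\kappa$. The three forms are therefore independent, and $(p,s,r)\mapsto(\Gamma,\nu)$ is a local chart of the unit tangent bundle.

Near $\p M$ write $\nabla v=\psi\nu$, with $\psi=|\nabla v|\ge c$. In this way $p$, $s$, $r$ become Lipschitz functions on $\ov M$, smooth in $M$, with $s=r=0$ on $\p M$. We pull back the three forms to $M$ and set $t=v$. Then $dt=\psi\,\eta_2$, and the covariant differential of $\nabla u$ is $\psi\omega\,e-d\psi\,\nu$. Equation \eqref{EP} becomes
\begin{equation}\label{forms}
-\psi\,\omega\wedge d\psi=\lambda^2h^2t^2\,\eta_1\wedge\eta_2.
\end{equation}

Since $\kappa\,dp=J\omega-J_r\eta_2$ and $\psi\omega(e)=\nabla^2u(e,e)>0$, the function $p$ increases strictly along the level curves of $u$. So $(p,t)$ is a homeomorphism of a neighborhood of our boundary point onto a relatively open subset of $\{t\ge0\}$, and it is a smooth chart for $t>0$. Write $s=U(p,t)$. The relation $dt=\psi\eta_2$ gives
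\[
I+JU_p=0,\qquad \psi JU_t=1.
\]
As $\p_r(I/J)=\kappa/J^2$, the first relation determines $r$ as a smooth function of $(p,U,U_p)$. This function vanishes for $U_p=0$, and $\p r/\p U_p=-J^2/\kappa$. Since $u\in C^{1,1}(\ov M)$,
\begin{equation}\label{start}
|U|+|U_p|\le Ct,\qquad c\le U_t\le C,\qquad U_t\text{ is a Lipschitz function of }(p,U,U_p).
\end{equation}

In the coordinates $(p,t)$ we have
\[
\omega=\frac\kappa J(dp-\beta\,dt),\qquad\beta:=-\frac{JJ_rU_t}\kappa.
\]
With $V=\p_t+\beta\p_p$, equation \eqref{forms} reads
\[
V(JU_t)=\frac{\lambda^2h^2J}{\kappa\psi^4}\,t^2\,(\p_pr+G),
\]
where $\p_pr$ is the total derivative. As functions of $(p,U,U_p)$, $J_r$ is divisible by $U_p$ and $J-1$ is divisible by $U_p^2$. Moreover $U_t\,\p J/\p U_p=J\beta$. Expanding and dividing by $J$, we obtain
\begin{equation}\label{U}
U_{tt}+2bU_pU_{pt}+\left(b^2U_p^2+t^2\gamma\right)U_{pp}=U_p^2R_1+t^2R_2.
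\end{equation}
Here $b=\beta/U_p$, $\gamma=\lambda^2h^2J^6U_t^4/\kappa^2>0$, $R_1$ and $R_2$ are smooth functions of $(p,U,U_p,U_t)$.

It suffices to show that $U$ is smooth up to $\{t=0\}$. Indeed, the map $(p,t)\mapsto\Gamma(p,U,r)$ is then smooth. Its Jacobian $(\p_pr+G)/\psi$ equals $G/\psi>0$ on $\{t=0\}$. So its inverse is smooth, and hence so is $u=-t$.

\subsection{Estimates for linear equations}
We need two facts about operators of the form
\[
\mathcal Ma=y\,A^{ij}a_{ij}+b_1a_p+b_2a_y
\]
in a half disc $B^+\subset\{(p,y):y>0\}$ centered on $\{y=0\}$, with $(A^{ij})$ uniformly elliptic.

The first is a H\"older estimate in the spirit of Daskalopoulos-Lee \cite{DL}. We prove the version that we need in Section \ref{s6}.

\begin{lemma}\label{LH}
Assume that $A^{22}=1$, that $b_1$ and $b_2$ are bounded, and that $b_2\ge5/4$. If $a\in C^2(B^+)$ and $a$, $\mathcal Ma$ are bounded, then $a$ is H\"older continuous up to $\{y=0\}$ in any smaller half disc.
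\end{lemma}

The second is a Schauder estimate in the spaces of Daskalopoulos-Hamilton \cite{DH}. Let $C_s^\alpha$ be the H\"older space for the distance $|\xi-\xi'|/\sqrt{y+y'+|\xi-\xi'|}$ between $\xi=(p,y)$ and $\xi'=(p',y')$. It contains $C^\alpha$ and the function $\sqrt y$. We write $a\in C_s^{2+\alpha}$ if $a$, $Da$ and $yD^2a$ belong to $C_s^\alpha$. Suppose that $A^{ij},b_i,c_0\in C_s^\alpha$ and that $b_2\ge c>0$ on $\{y=0\}$. By Feehan-Pop \cite[Theorem 1.1]{FP}, every $a\in C_s^{2+\alpha}$ satisfies, in any smaller half disc $B'$,
\begin{equation}\label{Sch}
\|a\|_{C_s^{2+\alpha}(B')}\le C\left(\|\mathcal Ma+c_0a\|_{C_s^\alpha(B^+)}+\|a\|_{L^\infty(B^+)}\right).
\end{equation}

\subsection{Proof of Theorem \ref{T1}}
We work near $(p,t)=(0,0)$ and set
\[
y=t^2/2,\qquad U=t\,Z(p,y),\qquad a=Z_p.
\]

{\it Step 1: interior estimates.} Given $(p_0,t_0)$ with $t_0>0$, let
\[
w(\rho,\tau)=t_0^{-1}U_p(p_0+t_0^2\rho,\,t_0\tau),\qquad|\rho|<1,\quad\tfrac12<\tau<2.
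\]
By \eqref{start}, $|w|\le C$. Differentiating \eqref{U} in $p$ gives the uniformly elliptic equation
\[
w_{\tau\tau}+\p_\rho\left[2bw\,w_\tau+(b^2w^2+\tau^2\gamma)w_\rho-t_0(w^2R_1+\tau^2R_2)\right]=0.
\]
The De Giorgi-Nash theorem bounds $w$ locally in $C^\alpha$. By \eqref{start} the coefficients are then bounded in $C^\alpha$, so $w$ is bounded in $C^{1,\alpha}$. Now $\p_\rho U_t=t_0^2w_\tau$, and $\p_\tau U_t$ equals $-t_0^2$ times the expression in brackets. Thus the coefficients are bounded in $C^{1,\alpha}$, and $w$ is bounded in $C^{2,\alpha}$. Since $a=w/\tau$, we conclude that
\begin{equation}\label{int}
|a|+y|Da|+y^2|D^2a|\le C,
\end{equation}
where $D$ denotes derivatives in $(p,y)$.

\medskip
{\it Step 2: $Z\in C_s^{2+\alpha}$ for some $\alpha>0$.} We have $U_t=Z+t^2Z_y$, and \eqref{U} becomes
\begin{equation}\label{Z}
yZ_{yy}+\tfrac32Z_y+2ba\,yZ_{py}+(b^2a^2+\gamma)\,yZ_{pp}+ba^2=\tfrac t2\left(a^2R_1+R_2\right).
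\end{equation}
Write this as $yZ_{yy}+\frac32Z_y=f$. By \eqref{int}, $f$ is bounded. Since $Z$ is also bounded, integration in $y$ gives
\begin{equation}\label{ODE}
Z_y(p,y)=\int_0^1\sigma^{1/2}f(p,\sigma y)\,d\sigma.
\end{equation}
Hence $DZ$ and $yD^2Z$ are bounded.

Equation \eqref{Z} has the form $\mathcal F(p,t,Z,DZ,yD^2Z)=0$ with $\mathcal F$ smooth. The derivative $Z_y$ enters only through the term $\frac32Z_y$ and through $U_t=Z+t^2Z_y$. Differentiating in $p$, we see that $\mathcal Ma$ is bounded, where
\[
(A^{ij})=\begin{pmatrix}b^2a^2+\gamma&ba\\ ba&1\end{pmatrix},\qquad|b_1|\le C,\qquad b_2=\tfrac32+O(y).
\]
By Lemma \ref{LH}, $a\in C^\alpha$ up to $\{y=0\}$ for some $\alpha>0$. Interpolation with \eqref{int} gives $y|Da|\le Cy^{\alpha/2}$. Since also $|D(yDa)|\le C/y$, the function $yDa$ is H\"older continuous and vanishes on $\{y=0\}$. In view of \eqref{start}, $f$ is H\"older continuous. By \eqref{ODE}, so are $Z_y$ and $yZ_{yy}$. This proves the claim, after decreasing $\alpha$.

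\medskip
{\it Step 3: higher derivatives.} The difference quotients of $Z$ in $p$ are bounded. They satisfy linear equations as in \eqref{Sch}, with coefficients and right hand sides bounded in $C_s^\alpha$, and with $b_2=3/2$ on $\{y=0\}$. Therefore $\p_pZ\in C_s^{2+\alpha}$.

Suppose that $\p_p^iZ\in C_s^{2+\alpha}$ for all $i\le j$, where $j\ge1$. Then $\p_p^jZ$ solves the linearized equation, and the $p$-derivatives of its coefficients and right hand side belong to $C_s^\alpha$. Taking difference quotients again, we get $\p_p^{j+1}Z\in C_s^{2+\alpha}$. The successive half discs can be chosen to contain a fixed one.

In particular $\p_p^jU$ and $\p_p^jU_t$ are continuous up to $\{t=0\}$ for all $j$. Equation \eqref{U} gives $U_{tt}$ as a smooth function of $p$, $t$, $U$, $U_p$, $U_t$, $U_{pp}$ and $U_{pt}$. By induction on the number of $t$-derivatives, all derivatives of $U$ are continuous up to $\{t=0\}$. \qed

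\section{Existence, uniqueness and auxiliary lemmas}\label{s6}

\subsection{Proof of Proposition \ref{P0} and Corollary \ref{C1}}
We follow the method of Lions \cite{L}. The second derivative estimates are the classical ones of Pogorelov and of \cite{CNS}; we include them to check that they do not use a lower bound on the right hand side. Write $F=\det^{1/n}$.

\medskip
{\it Existence.} Let $\Lambda$ be the set of $\lambda\ge0$ for which
\[
F(\nabla^2w)=h(1-\lambda w)\quad\text{in }M,\qquad w=0\quad\text{on }\p M
\]
has a strictly convex solution $w\in C^\infty(\ov M)$. By Guan's theorem \cite[Theorem 1.1]{G2}, the Dirichlet problem with smooth data and positive right hand side has such a solution whenever it has a strictly convex subsolution with the same boundary values. Using a large multiple of $\varrho$ we get $0\in\Lambda$.

The linearized operator $F^{ij}\nabla_{ij}+\lambda h$ annihilates the positive function $1-\lambda w$. It is therefore invertible, and $\Lambda$ is open in $[0,\infty)$. Also $(\Delta+n\lambda h)(1-\lambda w)\le0$, so $n\lambda\min h$ is at most the first Dirichlet eigenvalue of $-\Delta$.

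Take $\lambda_j\in\Lambda$ tending to $\lambda_*=\sup\Lambda\notin\Lambda$, with solutions $w_j$. Comparison with a small multiple of $\varrho$ shows that $m_j:=\max|w_j|\ge c$. The function $u=w_j/m_j$ satisfies
\[
F(\nabla^2u)=f:=h\,(m_j^{-1}-\lambda_ju),\qquad\min u=-1.
\]
We claim that $\|u\|_{C^2(\ov M)}\le C$ independently of $j$.

We have $C\varrho\le u\le0$. By convexity, $|\nabla u|\le C$ in $\ov M$ and $|\nabla u|\ge c$ on $\p M$. Let $L=F^{ij}\nabla_{ij}$, where $F^{ij}=fu^{ij}/n$, and let $\mathcal T=\tr(F^{ij})\ge1$. Then $L\varrho\ge c\mathcal T$. If $\xi$ is a smooth vector field tangent to $\p M$, then $|L(\xi u)|\le C\mathcal T$, and so $|\xi u|\le C|\varrho|$. This bounds the mixed second derivatives on $\p M$. The tangential block of $\nabla^2u$ is $|\nabla u|$ times the second fundamental form, so it is bounded above and below. The equation then bounds the double normal derivative.

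Next suppose that
\[
\log\nabla^2u(e,e)+\tfrac{K_1}2|\nabla u|^2+K_2\varrho,\qquad|e|=1,
\]
attains its maximum at an interior point. Diagonalize $\nabla^2u$ there with $e=e_1$, and assume that $u_{11}\ge1$. Differentiating the equation twice and using the concavity of $F$,
\[
F^{ii}u_{ii11}\ge f_{11}+\frac2{u_{11}}\sum_{i>1}F^{ii}u_{1i1}^2,\qquad f_{11}\ge-Cu_{11}.
\]
Since $u_{1i1}=u_{11i}+O(1)$ and $u_{ii11}=u_{11ii}+O(u_{11})$, we get
\[
L\log u_{11}\ge-C\mathcal T-F^{11}\frac{u_{111}^2}{u_{11}^2},\qquad L\left(\tfrac12|\nabla u|^2\right)\ge F^{11}u_{11}^2-C\mathcal T.
\]
At the maximum, $u_{111}/u_{11}=-K_1u_1u_{11}-K_2\varrho_1$. Hence, for $K_1\le1$,
\[
0\ge(cK_2-C)\mathcal T+F^{11}\left((K_1-CK_1^2)u_{11}^2-CK_2^2\right).
\]
Choosing $K_1$ small and $K_2$ large gives $u_{11}\le C$, and the claim follows.

If a subsequence of $m_j$ were bounded, the global Evans-Krylov and Schauder estimates would give $\lambda_*\in\Lambda$. So $m_j\to\infty$. A subsequence of $w_j/m_j$ converges to a convex function $u\in C^{1,1}(\ov M)$ with $\min u=-1$, which is negative in $M$ by the strong maximum principle. By the interior estimates, $u$ is smooth in $M$ and is an eigenfunction with eigenvalue $\lambda_*$.

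\medskip
{\it Uniqueness.} Let $u$, $u'$ be eigenfunctions with eigenvalues $\lambda\le\lambda'$. For $s>0$ let $u_s=u'+s(\varrho-\kappa)$. If $\kappa>0$ is small, independently of $s$, the superadditivity of $F$ gives
\[
F(\nabla^2u_s)\ge\lambda'h|u'|+cs>\lambda h|u_s|\qquad\text{in }\{\varrho>-\kappa\}.
\]
The ratio $u/u_s$ vanishes on $\p M$. As in \eqref{touch}, its maximum must lie in $\{\varrho\le-\kappa\}$. Letting $s\to0$, we see that $u/u'$ attains its supremum $m$ in $M$, and there $\lambda'\le\lambda$. So $\lambda'=\lambda$, and $u=mu'$ by the strong maximum principle. This proves Proposition \ref{P0}.

\medskip
For Corollary \ref{C1}, let $\Om$ be the $k$-dimensional example of Theorem \ref{T2}(a). It has positive curvature. Take its product with a flat $(n-k)$-torus. The Hessians of the pullbacks of $u$ and $\varrho$ have $k$ positive and $n-k$ zero eigenvalues, so both functions are $k$-admissible, and $\sigma_k(\nabla^2u)^{1/k}=\lambda|u|$. The uniqueness proof above applies without change to $F=\sigma_k^{1/k}$. \qed

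\subsection{Proof of Lemma \ref{Lchi}}
We have $(\Delta_g+nh)z=\delta S+O(\delta^2)$, where
\[
S=2n\chi z+(n-2)\langle\nabla\chi,\nabla z\rangle\quad\text{in case (a)},\qquad S=n\chi z\quad\text{in case (b)}.
\]
So we need to solve $(\Delta_{g_0}+n)w=-S$ in $H$ with $w=0$ on $\p H$. The kernel of this problem is spanned by $z$, and $Y$ is a spherical harmonic with mean zero. Hence there is a unique solution of the form $W(z)Y(\theta)$. Likewise, the homogeneous equation has a smooth solution $R(z)Y(\theta)$ with $R(0)=1$. Green's formula gives
\[
W'(0)\int_{\p H}Y^2=\int_HS\,RY=\int_H\chi_0(z)\,Q(z)\,Y^2,
\]
where $Q=n^2zR-(n-2)(1-z^2)R'$ in case (a) and $Q=nzR$ in case (b).

By uniqueness for ODEs, $R\not\equiv0$ on $(1/2,1)$. Since $R$ is bounded, it is not a multiple of $(1-z^2)^{-n^2/(2n-4)}$ there. Thus $Q\not\equiv0$ on $(1/2,1)$ in both cases, and we can choose $\chi_0$ so that $W'(0)=1$. \qed

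\subsection{Proof of Lemma \ref{LTheta}}
Let $y=t^{5/2}$, $\sigma=y/(y-x^2)\ge1$ and $\ell=\log\sigma$, so that $\Theta=y(\ell-1)$. Then
\begin{align*}
d\Theta&=y\,d\ell+(\ell-1)\,dy=2x\sigma\,dx-(\sigma-\ell)\,dy,\\
\nabla^2\Theta&=2\sigma\,dx^2+y\,d\ell^2+2x\sigma\nabla^2x-(\sigma-\ell)\nabla^2y.
\end{align*}
Fix a tangent vector, and let $a$, $b$, $m$ be the values on it of $dx$, $t^{1/4}dt$ and $t^{-5/4}d\Theta$. With $s=xt^{-5/4}$ we have $s^2=1-1/\sigma$ and, by \eqref{Chr},
\begin{align}
m&=2s\sigma a-\tfrac52(\sigma-\ell)b,\label{m}\\
\nabla^2\Theta&=2\sigma a^2+\left(m-\tfrac52(\ell-1)b\right)^2-\tfrac{15}4(\sigma-\ell)b^2+O(t^2)\,\sigma(a^2+b^2).\label{HT}
\end{align}
We must show that $\nabla^2\Theta\le-b^2+C(a^2+m^2)$.

Suppose that $\sigma\ge\sigma_0$, a large absolute constant. Solving \eqref{m} for $a$ gives $2\sigma a^2\le\frac{13}4\sigma b^2+Cm^2$. Since $t$ is small,
\[
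\nabla^2\Theta\le\left(-\tfrac12\sigma+C\ell^2+Ct^2\sigma\right)b^2+Cm^2\le-b^2+Cm^2.
\]
If $\sigma\le\sigma_0$, then \eqref{m} and $\sigma-\ell\ge1$ give $|b|\le C(|a|+|m|)$. By \eqref{HT}, $\nabla^2\Theta+b^2\le C(a^2+m^2)$. \qed

\subsection{Proof of Lemma \ref{LH}}
Let $Q_r=\{|p-p_0|<r,\ 0<y<\vartheta r\}$ and
\[
\phi=\frac14+\frac y{2\vartheta r}-\frac{(p-p_0)^2}{r^2}.
\]
Fix $\vartheta$ so small that $\mathcal M\phi\ge1/r$ in $Q_r$. Note that $\phi\le1$ in $Q_r$, that $\phi<0$ on its vertical sides, and that $\phi\ge3/16$ in $Q_{r/4}$. We claim that
\begin{equation}\label{osc}
\osc_{Q_{r/4}}a\le(1-c)\osc_{Q_{2r}}a+Cr.
\end{equation}
Together with the interior Krylov-Safonov estimate, this proves the lemma.

Let $m=\osc_{Q_{2r}}a$. We may assume that $m\ge C_1r$ with $C_1$ large. After adding a constant to $\pm a$, we may also assume that $0\le a\le m$ in $Q_{2r}$ and $a(p_0,\vartheta r)\ge m/2$. The interior Harnack inequality gives $a\ge c_1m$ on the top side of $Q_r$, with $c_1$ independent of $C_1$. Moreover
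\[
\mathcal M(y^{-1/8})=\tfrac18\left(\tfrac98-b_2\right)y^{-9/8}<0.
\]
If $C_1$ is large, then for each $s>0$ the function $a-c_1m\phi+sy^{-1/8}$ is a supersolution in $Q_r$. It is nonnegative on the top and vertical sides and tends to $+\infty$ as $y\to0$, so it is nonnegative in $Q_r$. Letting $s\to0$ we get $a\ge\frac3{16}c_1m$ in $Q_{r/4}$, which gives \eqref{osc}. \qed

\end{document}
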